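\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremno}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gogl}{\check{\mathfrak g}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\nop}[1]{{:}#1{:}}
\newcommand{\Ran}{\mathbf{Ran}}
\newcommand{\fact}{\mathbf{fact}}
\DeclareMathOperator{\Res}{Res}
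\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Op}{Op}

\title{A fiberwise proof of the factorizable Feigin-Frenkel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarin and Maffei identified the center of the critical level enveloping algebra over
the powers of a smooth curve with the factorization algebra of functions on opers for
the Langlands dual Lie algebra. We give a short proof of their theorem. On each fiber
the isomorphism is prescribed by the classical Feigin-Frenkel theorem. One formula for
the normally ordered product shows that these isomorphisms vary algebraically when
points collide, and the rest is linear algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the factorizable Feigin-Frenkel
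theorem of Casarin and Maffei \cite{CMb}. We begin with the classical statement. Let
$\gog$ be a simple finite dimensional complex Lie algebra, $\gogl$ its Langlands dual,
and $\kappa_c$ the critical level, equal to $-\frac12$ times the Killing form. Let $D$ be
a formal disk and $D^*$ the pointed disk.

\begin{theoremno}[Feigin-Frenkel \cite{FF}]
The center of the completed enveloping algebra of the affine algebra
$\hat\gog_{D,\kappa_c}$ is canonically isomorphic to the algebra of functions on the
space $\Op_{\gogl}(D^*)$ of $\gogl$-opers on $D^*$.
\end{theoremno}

Our reference for this result is \cite{Fr}, and the precise form we use is Theorem
\ref{thm:FF}. A version with two moving points was obtained for $\mathfrak{sl}_2$ by
Fortuna, Lombardo, Maffei and Melani \cite{FLMM}. Casarin \cite{Cas} treated any $\gog$
and any number of points on a formal disk, and the case of an arbitrary smooth curve was
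settled in \cite{CMb}.

\subsection*{Factorization}

Let $C$ be a smooth complex curve. A surjection $J\twoheadrightarrow I$ of non-empty
finite sets, with fibers $J_i$, determines a diagonal $\Delta_{J/I}:C^I\to C^J$. It also
determines the open subset $j_{J/I}:U_{J/I}\to C^J$ on which points indexed by different
fibers are distinct. A \emph{pseudo-factorization structure} on a collection of complete
topological sheaves $\calA_I$ on $C^I$ consists of morphisms
\[
\Ran_{J/I}:\hat\Delta_{J/I}^*\calA_J\to\calA_I,\qquad
\fact_{J/I}:\hat j_{J/I}^*\big(\boxtimes^!_{i\in I}\calA_{J_i}\big)\to\hat j_{J/I}^*\calA_J ,
\]
compatible with composition of surjections as in \cite[3.4.4]{BDch}. Pullbacks and
products are completed. When these morphisms are invertible one speaks of a
\emph{complete topological factorization algebra}.

The completed enveloping algebras $\calU_{\kappa_c}(\hat\gog_{C^I})$ and the algebras
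$\Fun(\Op_{\gogl}(D^*)_{C^I})$ are two examples, recalled in Section
\ref{sec:recollections}. The centers $Z_{\kappa_c}(\hat\gog_{C^I})$ of the former carry,
a priori, only a pseudo-factorization structure.

\begin{theorem}[Casarin-Maffei \cite{CMb}]\label{thm:main}
Let $C$ be a smooth complex curve, not necessarily proper. For every non-empty finite set
$I$ there is a canonical isomorphism of sheaves of topological algebras
\[
\Fun\big(\Op_{\gogl}(D^*)_{C^I}\big)\simeq Z_{\kappa_c}(\hat\gog_{C^I}),
\]
and these isomorphisms commute with $\Ran$ and $\fact$. Consequently the centers form a
complete topological factorization algebra.
\end{theorem}

We also prove the more general statement of \cite[Section 6]{CMb}, for a family of curves
with sections over an integral base, including the comparison of open ideals (Theorem
\ref{thm:family} and Proposition \ref{prop:compat}).

The proof in \cite{CMb} rests on the theory of topological chiral algebras of \cite{CMa}.
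It constructs their enveloping algebras, studies these under pullback, and concludes by
induction on the number of sections. The local proof in \cite{Cas} builds a vertex algebra
of fields with several singularities and a matching theory of jet schemes. A categorical
argument of Raskin is mentioned in \cite{CMb} without a reference; we have not seen it.

The proof below needs none of these tools. The fiber of either side at a point of $C^I$ is
a tensor product of classical objects, whether or not the point lies on a diagonal. We take
the tensor product of the classical isomorphisms as the \emph{definition} of the map on
each fiber. As the base is reduced, it is enough to produce, locally and in any coordinate,
sections with the prescribed fibers. Centrality, independence of the coordinate and
factorization then follow without computation. Surjectivity follows from surjectivity on
the generic fiber and injectivity on all fibers.

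Two ingredients come from earlier work. Viewing fields as continuous linear maps, and
multiplying them by inverting the difference of two coordinates, is due to Casarin
\cite[Sections 2.3 and 3]{Cas}. He also proved factorization properties of fields
\cite[Section 7]{Cas}; Proposition \ref{prop:split} is the one we need, and we prove it
directly. Lemma \ref{lem:linalg} is a variant, over an arbitrary domain, of a criterion in
\cite[Section 1.4]{FLMM}. Our contribution is to show that these two ingredients suffice.
The results we quote are the one-point Feigin-Frenkel theorem, the canonical form of opers
and the Poincar\'e-Birkhoff-Witt theorem.

\subsection*{Description of the work}

Section \ref{sec:recollections} defines the objects and describes their fibers. Section
\ref{sec:fields} constructs the normally ordered product in families. In Section
\ref{sec:identification} we treat in turn a single point, a single fiber and a family, and
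then deduce Theorem \ref{thm:main}.

\section{Recollections}\label{sec:recollections}

\subsection{The geometric setting}

Let $S$ be an integral noetherian scheme over $\mC$, let $\pi:X\to S$ be a smooth separated
family of curves, and let $\Sigma=(\sigma_j)_{j\in J}$ be a collection of $n\geq1$ sections.
We write $\Sigma$ also for the divisor $\sum_j\sigma_j$. The letter $E$ always denotes a
divisor $\sum_j k_j\sigma_j$ with $k_j\geq0$. The functions on the formal neighborhood of
$\Sigma$ and on its pointed version form the sheaves
\[
O=\varprojlim_E\pi_*\big(\calO_X/\calO_X(-E)\big),\qquad
K=\varprojlim_E\pi_*\big(\calO_X(\infty\Sigma)/\calO_X(-E)\big).
\]
The kernels $O(-E)$ of the projections define their topology. The quotient $O/O(-E)$ is an
iterated extension of line bundles on the sections. It is therefore locally free of rank
$\sum k_j$, and its formation commutes with base change.

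For a point $s\in S$, closed or not, a subscript $s$ denotes the same construction for the
fiber $X_s\to\Spec k(s)$; we never use it for stalks. Let $P_s$ be the \emph{set} of the
rational points $\sigma_j(s)\in X_s$. Then
\[
O_s=\prod_{p\in P_s}O_p,\qquad K_s=\prod_{p\in P_s}K_p,\qquad E_s=\sum_{p\in P_s}N_p\,p,
\]
where $O_p$ is the completed local ring of $X_s$ at $p$ and $K_p$ is its fraction field.

\begin{definition}
A section $t$ of $O$ over an affine open subset $\Spec A\subset S$ is a \emph{coordinate}
if, for every $s\in\Spec A$, the values $t(p)$ for $p\in P_s$ are distinct and
$z_p=t-t(p)$ is a uniformizer of $O_p$.
\end{definition}

When a coordinate is fixed, we identify sheaves with their sections over $\Spec A$. We put
$c_j=\sigma_j^*t\in A$, $\varphi=\prod_j(t-c_j)$ and $\varphi_E=\prod_j(t-c_j)^{k_j}$.

\begin{lemma}
Every point of $S$ has an affine neighborhood with a coordinate. On it we have
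$O=\varprojlim_mA[t]/(\varphi^m)$, $K=O[\varphi^{-1}]$ and $O(-E)=\varphi_EO$, and the
$A$-module $K/O(-E)$ is free.
\end{lemma}

\begin{proof}
The condition on $t$ at $s$ says that $1,t,\dots,t^{2n-1}$ is a basis of the fiber of
$O/O(-2\Sigma)$, so it is open in $s$. It can be met at a given $s$ because $k(s)$ is
infinite, and the chosen class in the fiber lifts to a section of $O$ on an affine
neighborhood. For a coordinate, $A[t]/(\varphi_E)\to O/O(-E)$ is a map of finite locally
free modules that is bijective on fibers, hence an isomorphism. The three formulas follow.
A basis of $K/O(-E)$ is given by the elements $t^i\varphi^{-m}\varphi_E$ with $0\leq i<n$
and $m\geq1$.
\end{proof}

The residue $\Res:K\,dt\to A$ vanishes on $O\,dt$. For $f\in A[t][\varphi^{-1}]$, the
element $\Res(f\,dt)$ is the coefficient of $t^{-1}$ in the expansion of $f$ in
$A((t^{-1}))$. On each fiber this is the sum of the usual residues, so it does not depend
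on $t$. The pairing $\Res(fg\,dt)$ between the finite free modules
$\varphi^{-m}O/\varphi_EO$ and $\varphi_E^{-1}O/\varphi^mO$, for $m$ large, is perfect
because it is so on fibers. Thus $\varphi_E^{-1}O$ is the dual of $K/O(-E)$.

\subsection{The affine algebra and its enveloping algebra}

Let $\hat\gog_\Sigma=\gog\otimes K\oplus\calO_S\mathbf 1$, with $\mathbf 1$ central and
\[
[\xi\otimes f,\eta\otimes g]=[\xi,\eta]\otimes fg+\kappa_c(\xi,\eta)\Res(g\,df)\,\mathbf 1 .
\]
Let $\calU'$ be its enveloping algebra over $\calO_S$ modulo $\mathbf 1-1$, and set
\[
\calM_E=\calU'/\calU'\cdot(\gog\otimes O(-E)),\qquad
\calU=\varprojlim_E\calM_E,\qquad \calI_E=\ker(\calU\to\calM_E).
\]
The sheaf $\calU=\calU_{\kappa_c}(\hat\gog_\Sigma)$ is the \emph{completed enveloping
algebra}. The $\calI_E$ are left ideals, and the product is continuous in each variable.
The center $\calZ=Z_{\kappa_c}(\hat\gog_\Sigma)$ is therefore closed, and it has the induced
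topology.

The Poincar\'e-Birkhoff-Witt theorem holds for every Lie algebra over a ring containing
$\mathbb Q$ \cite{Co}. In the presence of a coordinate it shows that $\calM_E$ is a free
$A$-module, on the ordered monomials in lifts of a basis of $\gog\otimes K/O(-E)$. In
particular $\calM_E$ commutes with base change, and a local section $u$ of $\calU$ has a
\emph{fiber} $u_s\in\calU_s=\varprojlim_E\calM_E\otimes k(s)$.

\begin{lemma}\label{lem:fibers}
Let $u$ be a local section of $\calU$.
\begin{enumerate}
\item $u$ lies in $\calI_E$ if and only if $u_s\in\calI_{E_s}$ for all $s$. In particular
$u$ is determined by its fibers.
\item $u$ is central if and only if $u_s$ is central for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point holds because $\calM_E$ is locally free and $S$ is reduced. On an affine
neighborhood of $s$, the map $u\mapsto u_s$ is a ring homomorphism whose image spans a dense
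$k(s)$-subspace. So a central section has central fibers. For the converse, apply the first
point to commutators.
\end{proof}

\subsection{Opers}

Let $\check B$ be a Borel subgroup of the adjoint group of $\gogl$. Let $\{f_0,h_0,e_0\}$ be
a principal $\mathfrak{sl}_2$-triple adapted to it, where $f_0=\sum_{i=1}^\ell f_i$ is a sum
of negative simple root vectors. Choose a basis $x_1,\dots,x_\ell$ of the centralizer of
$e_0$ with $[\frac12h_0,x_l]=d_lx_l$, and put $m_l=d_l+1$.

Fix a coordinate $t$. For an $A$-algebra $R$, let $O_R$ and $K_R$ be the rings obtained by
base change to $R$. An $R$-point of $\Op_{\gogl}(\overline\Sigma^*)$ is, locally on
$\Spec R$, a $\check B(K_R)$-gauge class of connections
\[
d+\Big(\sum_i\theta_if_i+\nu\Big)dt,\qquad
\theta_i\in K_R^\times,\quad \nu\in\check{\mathfrak b}\otimes K_R .
\]
This notion does not depend on $t$. By Drinfeld and Sokolov (\cite{DS}, see also
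\cite[Section 4.2]{Fr}), each class has a unique representative
\[
d+\Big(f_0+\sum_l\omega_lx_l\Big)dt,\qquad \omega_l\in K_R .
\]
Their argument works over any commutative $\mC$-algebra with a derivation: the torus makes
$\theta_i=1$, and one then solves degree by degree using
$\check{\mathfrak b}=[f_0,\check{\mathfrak n}]\oplus\bigoplus_l\mC x_l$.

For $f\in K$, let $\omega_l(f)$ be the function $\Res(f\omega_l\,dt)$ on opers. By residue
duality, the opers with $\omega_l\in\varphi_E^{-m_l}O_R$ for all $l$ are represented by
\[
\calF_E=\Sym_A\Big(\bigoplus_{l=1}^\ell K/O(-m_lE)\Big),
\]
where $f$ in the $l$-th summand stands for $\omega_l(f)$. This is a free $A$-module. The
algebra of functions on the ind-scheme of opers is
\[
\calF=\Fun\big(\Op_{\gogl}(\overline\Sigma^*)\big)=\varprojlim_E\calF_E ,
\]
and we put $\calJ_E=\ker(\calF\to\calF_E)$. The topological sheaf $\calF$ and the
restriction $g\mapsto g_s\in\calF_s$ to a fiber do not depend on $t$.

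\subsection{Factorization}\label{ssec:fact}

The descriptions of $\calM_E$ and $\calF_E$ give the following identifications.

\begin{enumerate}
\item[(a)] If $\Sigma'$ is the pullback of $\Sigma$ along $\phi:S'\to S$, then
$\calU_{\Sigma'}=\hat\phi^*\calU_\Sigma:=\varprojlim_E\phi^*\calM_E$, and likewise for
$\calF$. Deleting a repeated section changes neither sheaf.
\item[(b)] Suppose that $\Sigma$ is partitioned into subcollections $\Sigma_i$ with disjoint
supports. Then $K=\prod_iK_{\Sigma_i}$, $\calM_E=\bigotimes_i\calM_{E_i}$ and
$\calF_E=\bigotimes_i\calF_{E_i}$. In the limit, $\calU_\Sigma=\bigotimes^!_i\calU_{\Sigma_i}$
and $\calF_\Sigma=\bigotimes^!_i\calF_{\Sigma_i}$.
\end{enumerate}

In particular, at \emph{every} $s\in S$ we have
\[
\calU_s={\bigotimes_{p\in P_s}}^{!}\,\calU_p,\qquad
\calF_s={\bigotimes_{p\in P_s}}^{!}\,\calF_p ,
\]
where $\calU_p$ and $\calF_p$ are the one-point objects over $k(s)$. For $p\neq q$ the
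subalgebras $\calU_p$ and $\calU_q$ commute. The fiber of $\omega_l(f)$ is
$\sum_p\omega_l(f_p)$, where $f_p\in K_p$ are the components of $f_s$ and the $p$-th term is
computed in the coordinate $z_p$.

The objects of Theorem \ref{thm:main} are those attached to $S=C^J$, $X=C\times C^J$ and the
tautological sections. If $C$ is disconnected, we treat each component of $C^J$ separately.
For $\calU$ and $\calF$, the map $\Ran_{J/I}$ is (a) for the diagonal. The map $\fact_{J/I}$
is (a) for the projections $U_{J/I}\to C^{J_i}$, followed by (b). The corresponding maps for
$\calZ$ are induced by those for $\calU$.

\section{Fields}\label{sec:fields}

In this section $S=\Spec A$ has a coordinate $t$.

\subsection{The normally ordered product}

A \emph{field} is a continuous $A$-linear map $a:K\to\calU$. Each $\xi\in\gog$ gives the
field $\xi(f)=\xi\otimes f$. The derivative of a field is $(\partial a)(f)=-a(\partial_tf)$.
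By base change a field has a fiber $a_s:K_s\to\calU_s$, which satisfies $a_s(f_s)=a(f)_s$.

For one point with uniformizer $z$, the field $a$ corresponds to the series
$\sum_ia(z^i)z^{-i-1}$, and the usual normally ordered product reads
\begin{equation}\label{eq:classical}
\nop{ab}(f)=\sum_{i\geq0}\Big(a(z^{-i-1})\,b(fz^i)+b(fz^{-i-1})\,a(z^i)\Big).
\end{equation}
The tensor $\sum_iz^{-i-1}\otimes z^i$ that occurs here is the inverse of
$z\otimes1-1\otimes z$. This description still makes sense when points collide. Indeed, in
the ring $K\otimes_A(O/\varphi^mO)$ the element
\[
\delta=t\otimes1-1\otimes t
\]
divides $\varphi\otimes1-1\otimes\varphi$, which is a unit minus a nilpotent. Hence $\delta$
is invertible.

\begin{definition}\label{def:nop}
Let $a,b$ be fields and $f\in K$. Given $E$, choose $m$ such that
\begin{equation}\label{eq:m}
a(\varphi^mO)\subset\calI_E,\qquad b(f\varphi^mO)\subset\calI_E .
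\end{equation}
As $\calI_E$ is a left ideal, there is a well defined $A$-linear map
\[
\beta:K\otimes_A(O/\varphi^mO)\to\calM_E,\qquad
\beta(g\otimes h)=a(g)\,b(fh)+b(fg)\,a(h).
\]
We define $\nop{ab}(f)$ modulo $\calI_E$ to be $\beta(\delta^{-1})$.
\end{definition}

\begin{lemma}\label{lem:nop}
This defines a field $\nop{ab}$, and $(\nop{ab})_s=\nop{a_sb_s}$ for all $s\in S$.
\end{lemma}

\begin{proof}
Ring homomorphisms preserve inverses. So $\beta(\delta^{-1})$ is independent of $m$, is
compatible with enlarging $E$, and commutes with passing to a fiber. It is $A$-linear in $f$,
since finitely many $f$ admit a common $m$.

For continuity, fix $E$ and choose $m$ such that both $a$ and $b$ map $\varphi^mO$ into
$\calI_E$. Then \eqref{eq:m} holds for all $f\in O$. Represent $\delta^{-1}$ by a finite sum
$\sum_ig_i\otimes h_i\in K\otimes_AO$. Each of the terms $a(g_i)b(fh_i)$ and $b(fg_i)a(h_i)$
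tends to $0$ with $f$, so $\nop{ab}(f)\in\calI_E$ for $f$ close to $0$.
\end{proof}

\subsection{Factorization of fields}

We now work on one fiber. A field $a:K_s\to\calU_s$ is \emph{split} if
$a(f)=\sum_pa_p(f_p)$ for some fields $a_p:K_p\to\calU_p$, called its components.

\begin{proposition}\label{prop:split}
If $a$ and $b$ are split, then $\nop{ab}$ is split. Its components are the classical products
$\nop{a_pb_p}$ of \eqref{eq:classical}, taken with $z=z_p$.
\end{proposition}

\begin{proof}
Fix $f$, $E$ and $m$ as in Definition \ref{def:nop}, and write $\bar O_p=O_p/\varphi^mO_p$.
The domain of $\beta$ is $\prod_{p,q}K_p\otimes\bar O_q$. Let $r_{pq}$ be the components of
$\delta^{-1}$, so that $\beta(\delta^{-1})=\sum_{p,q}\beta(r_{pq})$.

For $p=q$ we have $r_{pp}=\sum_{i\geq0}z_p^{-i-1}\otimes z_p^i$, a finite sum. Hence
$\beta(r_{pp})$ is the class of $\nop{a_pb_p}(f_p)$.

Let $p\neq q$. Since $t-t(q)$ is a unit of $O_p$, the element
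$\delta=(t-t(q))\otimes1-1\otimes z_q$ is already invertible in $O_p\otimes\bar O_q$. So
$r_{pq}$ lies in this subring, and its image $\bar r_{pq}\in\bar O_p\otimes\bar O_q$ is the
inverse of $\delta$ there. Because $\calU_p$ and $\calU_q$ commute, \eqref{eq:m} shows that
\[
\gamma_{pq}(g\otimes h)=a_p(g)\,b_q(f_qh)=b_q(f_qh)\,a_p(g)
\]
is a well defined map $\bar O_p\otimes\bar O_q\to\calM_{E_s}$. For $g\in O_p$ and $h\in O_q$
we have
\[
\beta(g\otimes h)=\gamma_{pq}(g\otimes h)+\gamma_{qp}(h\otimes g).
\]
Exchanging the tensor factors sends $\delta$ to $-\delta$, hence $\bar r_{pq}$ to
$-\bar r_{qp}$. Therefore
\[
\beta(r_{pq})=\gamma_{pq}(\bar r_{pq})-\gamma_{qp}(\bar r_{qp}).
\]
This is antisymmetric in $p$ and $q$, so the terms with $p\neq q$ cancel in pairs.
\end{proof}

In the one-point case, a vector $v$ of positive degree in the vacuum module
$V^{\kappa_c}(\gog)$ has an associated field $Y[v]$ \cite[Section 3.2]{Fr}. It is linear in
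$v$, and for $v=\xi^1_{(-n_1-1)}\cdots\xi^r_{(-n_r-1)}|0\rangle$ it is given by
\begin{equation}\label{eq:Y}
Y[v]=\frac1{n_1!\cdots n_r!}\,\nop{\partial^{n_1}\xi^1\cdots\partial^{n_r}\xi^r},
\end{equation}
with the products nested from the right.

\begin{corollary}\label{cor:Y}
For every such $v$ there is a field $Y_t[v]:K\to\calU$ such that, for all $f\in K$ and
$s\in S$,
\[
Y_t[v](f)_s=\sum_{p\in P_s}Y[v](f_p),
\]
where the $p$-th term is computed in the coordinate $z_p$.
\end{corollary}

\begin{proof}
Write $v$ as a linear combination of monomials in any way, and interpret \eqref{eq:Y} through
Definition \ref{def:nop}. The fibers of the fields $\partial^i\xi$ are split, with components
$\partial^i\xi$. Now apply Lemma \ref{lem:nop} and Proposition \ref{prop:split} to each
product.
\end{proof}

\section{Identification with the algebra of functions on opers}\label{sec:identification}

\subsection{The center in the case of a single point}

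For $S=\Spec\mC$ and one point $p$ with uniformizer $z$, we denote our objects by
$\calU_\mC$, $\calZ_\mC$ and $\calF_\mC$. For $E=Np$ we write $M_N$, $I_N$, $F_N$ and $J_N$
in place of $\calM_E$, $\calI_E$, $\calF_E$ and $\calJ_E$. The classical theorem is as
follows.

\begin{theorem}[Feigin-Frenkel, Beilinson-Drinfeld]\label{thm:FF}
There are vectors $v_l\in V^{\kappa_c}(\gog)$ of degree $m_l$, for $l=1,\dots,\ell$, such
that $\omega_l(f)\mapsto Y[v_l](f)$ extends to an isomorphism of topological algebras
$\Psi_\mC:\calF_\mC\to\calZ_\mC$. It is equivariant under changes of uniformizer, and
$\Psi_\mC(J_N)=\calZ_\mC\cap I_N$ for all $N\geq0$.
\end{theorem}

See \cite{FF} and \cite[Lemma 4.3.5 and Theorem 4.3.6]{Fr}. The last assertion says that
$\calZ_\mC/(\calZ_\mC\cap I_N)$ is the polynomial algebra on the $Y[v_l](z^i)$ with $i<m_lN$,
the remaining ones being zero. It is established in the proof of
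\cite[Proposition 4.3.4]{Fr}, following \cite[Section 3.7]{BDh}. For $N=0$ it is the
description of the center of the vertex algebra. We fix $\Psi_\mC$ once and for all, and use
it to regard $F_N$ as a subspace of $M_N$.

\subsection{The center of a fiber}

Let $s\in S$ and $k=k(s)$. For $p\in P_s$, choose a uniformizer of $O_p$ and extend scalars
in $\Psi_\mC$. This gives a continuous homomorphism $\Psi_p:\calF_p\to\calU_p$.

The map $\Psi_p$ does not depend on the uniformizer. Indeed, test equivariance under
$z\mapsto\tau_1z+\tau_2z^2+\cdots$ on one generator $\omega_l(z^i)$ and modulo one $I_N$. It
amounts to polynomial identities in $\tau_1^{\pm1},\tau_2,\dots$ with complex coefficients.
These hold for all complex values, and hence for all values in $k$. We can thus define,
without any choice,
\[
\Psi_s={\bigotimes_{p\in P_s}}^{!}\,\Psi_p:\calF_s\to\calU_s .
\]

\begin{lemma}\label{lem:fiber}
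The map $\Psi_s$ has central image and induces an injection $\calF_{E_s}\to\calM_{E_s}$ for
every $E$. The image of this injection contains the class of every central element of
$\calU_s$.
\end{lemma}

\begin{proof}
The image of $\Psi_p$ commutes with every $\calU_q$, so it is central. After choosing
uniformizers $z_p$, the induced map is the inclusion
\[
k\otimes_\mC\bigotimes_pF_{N_p}\ \subset\ k\otimes_\mC\bigotimes_pM_{N_p},
\]
where all tensor products are over $\mC$.

Let $u\in\calU_s$ be central, with class $\bar u$ in the right hand side. Fix $p$ and put
$Q_p=k\otimes\bigotimes_{q\neq p}M_{N_q}$. A $\mC$-linear form $\lambda$ on $Q_p$ defines a
continuous map
\[
\calU_s\longrightarrow\varprojlim_N\,(M_N\otimes Q_p)\xrightarrow{\ 1\otimes\lambda\ }
\varprojlim_NM_N=\calU_\mC .
\]
This map commutes with left and right multiplication by $\gog\otimes\mC((z_p))$, as one sees
on pure tensors. It therefore sends $u$ into $\calZ_\mC$, and Theorem \ref{thm:FF} gives
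$(1\otimes\lambda)\bar u\in F_{N_p}$. Since $\lambda$ is arbitrary,
$\bar u\in F_{N_p}\otimes Q_p$. The intersection of these subspaces over all $p$ is
$k\otimes\bigotimes_pF_{N_p}$.
\end{proof}

\subsection{The center in the case of multiple sections}

\begin{lemma}\label{lem:linalg}
Let $A$ be a domain with fraction field $L$. Let $\psi:F\to M$ be a map of free $A$-modules,
of any ranks, such that $\psi\otimes k(s)$ is injective for all $s\in\Spec A$. Then $\psi$ is
injective and $\psi(F)=M\cap\psi(F\otimes L)$.
\end{lemma}

\begin{proof}
Injectivity follows from the generic point. Suppose that $y\in F\otimes L$ and
$\psi(y)\in M$. Choose $F'\subset F$ and $M'\subset M$, each spanned by finitely many basis
vectors, with $y\in F'\otimes L$ and $\psi(F')\subset M'$. Then $\psi(y)\in M'$. The maximal
minors of $\psi:F'\to M'$ have no common zero, so they generate the unit ideal. By Cramer's
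rule this map has a left inverse $\rho:M'\to F'$. Hence $y=\rho(\psi(y))\in F'$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $S$ be an integral noetherian scheme over $\mC$, let $X\to S$ be a smooth separated
family of curves, and let $\Sigma$ be a non-empty finite collection of sections. There is a
unique morphism of sheaves $\Psi_\Sigma:\calF\to\calU$ such that
\begin{equation}\label{eq:char}
\Psi_\Sigma(g)_s=\Psi_s(g_s)
\end{equation}
for every local section $g$ and every point $s$ of its domain. It is a bicontinuous
isomorphism of $\calO_S$-algebras
\[
\Psi_\Sigma:\Fun\big(\Op_{\gogl}(\overline\Sigma^*)\big)\xrightarrow{\ \sim\ }
Z_{\kappa_c}(\hat\gog_\Sigma).
\]
On any open subset with a coordinate, it maps $\calJ_E$ onto $\calZ\cap\calI_E$ for every
$E$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:fibers}, at most one section of $\calU$ has the fibers prescribed by
\eqref{eq:char}. This gives uniqueness. It also shows that local solutions are compatible
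with restriction and glue. So it is enough to work with sections over an affine open subset
$\Spec A$ with a coordinate $t$.

By Corollary \ref{cor:Y} and the definition of $\Psi_s$,
\[
Y_t[v_l](f)_s=\Psi_s\big(\omega_l(f)_s\big)\qquad\text{for all $f\in K$ and $s\in\Spec A$.}
\]
The right hand side is central, and it lies in $\calI_{E_s}$ when $f\in O(-m_lE)$. By Lemma
\ref{lem:fibers}, $Y_t[v_l](f)$ is central, and it lies in $\calI_E$ when $f\in O(-m_lE)$.
The assignment $\omega_l(f)\mapsto Y_t[v_l](f)$ therefore defines compatible homomorphisms of
$A$-algebras
\[
\psi_E:\calF_E\to\calZ/(\calZ\cap\calI_E)\subset\calM_E .
\]
The fiber at $s$ of $\psi_E:\calF_E\to\calM_E$ is the map induced by $\Psi_s$, since the two
agree on polynomials in the $\omega_l(f)$. Thus $\Psi_\Sigma=\varprojlim_E\psi_E$ satisfies
\eqref{eq:char}.

By Lemma \ref{lem:fiber} every fiber of $\psi_E$ is injective, so Lemma \ref{lem:linalg}
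applies and $\psi_E$ is injective. Let $u\in\calZ$. Its generic fiber is central, so by Lemma
\ref{lem:fiber} its class in $\calM_E\otimes L$ lies in $\psi_E(\calF_E\otimes L)$, where $L$
is the fraction field of $A$. By Lemma \ref{lem:linalg} its class in $\calM_E$ lies in
$\psi_E(\calF_E)$. Hence
\[
\psi_E:\calF/\calJ_E\to\calZ/(\calZ\cap\calI_E)
\]
is an isomorphism for every $E$. Since $\calZ$ is closed in $\calU$, it is the limit of these
quotients, and all the assertions follow.
\end{proof}

\begin{remark}
Two conventions differ from those of \cite{CMb}. First, the multiplier written $d_l$ in the
definition of the ideals $\calJ$ there should be read as $m_l=d_l+1$. For example, when
$d_l=1$ the element $Y[v_l](z)$ is, modulo $I_1$, a nonzero multiple of the Casimir element.
Second, a coordinate in \cite{CMb} need not separate different connected components of
$\Sigma$. Adding a constant to it on each component achieves this locally on $S$, and changes
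neither $dt$ nor $\calJ_E$.
\end{remark}

\subsection{The factorizable Feigin-Frenkel center}

\begin{proposition}\label{prop:compat}
The maps $\Psi_\Sigma$ commute with the identifications \textup{(a)} and \textup{(b)} of
Section \ref{ssec:fact}, for all integral noetherian bases. That is,
$\Psi_{\Sigma'}=\hat\phi^*\Psi_\Sigma$ in case \textup{(a)}, and
$\Psi_\Sigma=\bigotimes_i^!\Psi_{\Sigma_i}$ in case \textup{(b)}.
\end{proposition}

\begin{proof}
All these maps are continuous and linear. It is therefore enough to compare them on pullbacks
of sections in case (a), and on pure tensors in case (b). By Lemma \ref{lem:fibers} and
\eqref{eq:char}, this can be done on fibers. In case (a), if $s=\phi(s')$ then $\Psi_{s'}$ is
obtained from $\Psi_s$ by extension of scalars. Deleting a repeated section does not change
the set $P_s$, and so does not change $\Psi_s$. In case (b), $P_s$ is the disjoint union of
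the corresponding sets for the $\Sigma_i$, and $\Psi_s$ is by definition a tensor product over
$P_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:family}, applied to the tautological sections of $C\times C^I\to C^I$, gives
the isomorphisms. The maps $\Ran_{J/I}$ and $\fact_{J/I}$ are composites of identifications
(a) and (b) over the connected components of $C^I$, $C^J$, $C^{J_i}$ and $U_{J/I}$, all of
which are integral. By Proposition \ref{prop:compat}, the $\Psi_\Sigma$ intertwine these maps
for $\calF$ with those for $\calU$, and hence with the induced maps for $\calZ$. The maps for
$\calF$ are isomorphisms and each $\Psi_\Sigma$ is a bicontinuous isomorphism onto the center.
Therefore the maps for $\calZ$ are isomorphisms too.
\end{proof}

The same argument gives the factorization statement of \cite[Section 6]{CMb} for a general
family $(X,S,\Sigma)$, under the hypothesis made there that the closed subschemes of $S$ on
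which sections coincide are integral. That hypothesis serves only to apply Theorem
\ref{thm:family} over those subschemes; the isomorphism over $S$ does not require it.

\end{document}
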